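\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HF}{\mathrm{H}_{\mathcal{F}}}
\newcommand{\Fcd}{\mathcal{F}\mathrm{cd}}
\newcommand{\cd}{\underline{\mathrm{cd}}}

\title[Mackey and Bredon cohomological dimensions]{A short proof of Degrijse's theorem on Mackey and Bredon cohomological dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Degrijse's comparison of the Bredon, Mackey and relative cohomological dimensions of a group whose finite subgroups have bounded length. By a separate argument, we show that the Mackey and relative dimensions agree for every group.
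\end{abstract}
\maketitle

\section{Introduction}

This note returns to the main theorem of Degrijse's paper \cite{Deg}. Fix a discrete group $G$ and write $\mF$ for its family of finite subgroups. The supremum of the degrees in which the Bredon cohomology $\HF^{\ast}(G,-)$ is non-zero is denoted by $\cd(G)$. If the coefficients are required to be Mackey functors, cohomological Mackey functors or fixed point functors, the same supremum is denoted by $\cd_{\mM}(G)$, $\cd_{co\mM}(G)$ or $\Fcd(G)$, respectively. Each class of coefficients lies in the one before it, so
\begin{equation}\label{eq:chain}
\Fcd(G)\leq \cd_{co\mM}(G)\leq \cd_{\mM}(G)\leq \cd(G).
\end{equation}

The interest in this chain comes from a conjecture of Kropholler and Mislin: if there is a finite dimensional contractible proper $G$-CW-complex, then the classifying space for proper actions $\underline{E}G$ should have a finite dimensional model. Its algebraic form, due to Nucinkis \cite{Nuc}, predicts that $\cd(G)$ is finite as soon as $\Fcd(G)$ is.

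For $H\in\mF$, let $l(H)$ be the largest $l$ for which there are subgroups $H_0<H_1<\dots<H_l=H$, and put $W_G(H)=N_G(H)/H$. Let $l(G)=\sup_{H\in\mF}l(H)$. L\"uck \cite{Luck} settled the Kropholler--Mislin conjecture when $l(G)<\infty$, and Mart{\'\i}nez-P\'erez and Nucinkis \cite{MN} proved that $\Fcd(G)=\cd_{\mM}(G)$ for virtually torsion-free groups. Degrijse then obtained the following result \cite[Th.~A]{Deg}.

\begin{thma}
If $l(G)<\infty$, then
\[
\Fcd(G)=\cd_{co\mM}(G)=\cd_{\mM}(G)\leq\cd(G)\leq\max_{H\in\mF}\big\{\Fcd(W_G(H))+l(H)\big\}.
\]
\end{thma}

Most of the original proof is spent on the two equalities. For the first, cohomological Mackey functors are shown to be quotients of fixed point functors. St.~John-Green \cite{SJG} later proved this equality for all groups. For the second, an arbitrary Mackey functor is replaced by a coinvariance functor of a Weyl group. This takes two reductions on generating subgroups, inflation, a comparison of induction with coinduction, and a spectral sequence. We know of no other proof of the second equality in the literature.

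Here both equalities come from one construction: assign to an orbit $S$ the group of \emph{finitely supported functions on $S^H$}. The transfer maps send this functor to any Mackey functor that vanishes below $H$, and its cohomology is already that of a fixed point functor of $W_G(H)$ (Lemma~\ref{lem:L}). So we pass from $\cd_{\mM}(G)$ straight to $\Fcd(G)$. Cohomological Mackey functors and the tools just listed are not needed.

Several ideas are borrowed. The proof of the upper bound in Section~3 is Degrijse's argument \cite[Lemma~3.3 and Th.~3.5]{Deg}, itself adapted from \cite{HPY}, reduced to one induction. Using right exactness in the top degree together with minimal subgroups goes back to \cite{MN} and \cite{Deg}. Our functors $D_H$ and $L_H$ are explicit forms of functors familiar for finite groups \cite{TW,Bouc}, and Lemma~\ref{lem:L}(1) is the usual description of compactly supported cochains \cite[VIII.7]{Brown}. We prove all that we need of these ideas.

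The proof of Theorem~A ends with Section~4. Section~5 is a supplement, in which a different method removes the hypothesis on $l(G)$ from the equalities.

\begin{thmb}
Every group $G$ satisfies $\Fcd(G)=\cd_{co\mM}(G)=\cd_{\mM}(G)$.
\end{thmb}

The second equality appears to be new, and answers \cite[Question~4.11(2)]{Deg} in the negative. It also gives a stable form of the Kropholler--Mislin conjecture. Indeed, if there is an $n$-dimensional contractible proper $G$-CW-complex, then $\Fcd(G)\leq n$ by \cite[Th.~1.4]{KW}, while $\cd_{\mM}(G)$ is the least dimension of a stable model for $\underline{E}G$ by \cite{BDP}.

\section{Preliminaries}

\subsection*{Orbits}
An \emph{orbit} is a $G$-set $S\cong G/K$ with $K\in\mF$, and its \emph{length} is $l(S)=l(K)$. We identify a point $x\in S^H$ with the $G$-map $x\colon G/H\to S$, $gH\mapsto gx$. Let $(\mF)$ be a set of representatives for the conjugacy classes in $\mF$. We use two elementary facts about an orbit $S$.
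\begin{itemize}
\item[(O1)] If $S^H\neq\emptyset$, then $l(H)\leq l(S)$. In case of equality, each $x\colon G/H\to S$ is an isomorphism.
\item[(O2)] Only finitely many $H\in(\mF)$ have $S^H\neq\emptyset$, and $W_G(H)$ acts on $S^H$ with finitely many orbits and finite stabilizers.
\end{itemize}
For (O2), note that the $G$-orbits of pairs $(H,x)$ with $x\in (G/K)^H$ correspond to the conjugacy classes of subgroups of $K$.

\subsection*{Bredon modules and Mackey functors}
A \emph{Bredon module} $M$ is a contravariant functor $f\mapsto f^{\ast}$ from orbits to abelian groups. The group $W_G(H)=(G/H)^H$ acts on $M(G/H)$ by $w\cdot m=w^{\ast}m$, so that $(wx)^{\ast}=w\cdot x^{\ast}$ for $x\in S^H$.

A \emph{Mackey functor} is a Bredon module that is also a covariant functor $f\mapsto f_{\ast}$ and satisfies the Mackey formula
\begin{equation}\label{eq:mackey}
f^{\ast}x_{\ast}=\sum_{U}(a_U)_{\ast}(b_U)^{\ast}
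\end{equation}
for all maps of orbits $f\colon S'\to S$ and $x\colon S''\to S$. Here $U$ runs through the finitely many orbits of $S'\times_S S''$, and $a_U\colon U\to S'$ and $b_U\colon U\to S''$ are the projections. This is equivalent to the definition by spans in \cite{MN,Deg}, which we recall in Section~5. The \emph{fixed point functor} of a $G$-module $V$ is $\underline{V}(S)=\Hom_G(\Z[S],V)$.

\subsection*{Bredon cohomology}
Fix a model $X$ for $\underline{E}G$, that is, a $G$-CW-complex with finite stabilizers such that $X^H$ is contractible for all $H\in\mF$. Any two models are $G$-homotopy equivalent. Let $X_k$ be the $G$-set of $k$-cells, so that $C_k(X^H)=\Z[X_k^H]$. On each orbit of $X_k$, the boundary operator $d$ is an integer combination of $G$-maps to $X_{k-1}$. The groups $\HF^{\ast}(G,M)$ are the cohomology groups of the complex
\[
M(X_k)=\prod_{S\text{ an orbit of }X_k}M(S)
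\]
with differential $d^{\ast}$. They commute with products of coefficients, and short exact sequences of coefficients give long exact sequences.

For $H\in\mF$ and a $W_G(H)$-module $V$, define a Bredon module by
\[
D_HV(S)=\Hom_{W_G(H)}(\Z[S^H],V).
\]
The next lemma is known, see \cite[Lemma~3.3]{Deg} and \cite[Lemma~4.3]{Nuc}.

\begin{lemma}\label{lem:D}
We have $\HF^{\ast}(G,D_HV)\cong\HF^{\ast}(W_G(H),\underline{V})$. Moreover, $\Fcd(W_G(H))\leq\Fcd(G)$.
\end{lemma}

\begin{proof}
Put $N=N_G(H)$ and $W=W_G(H)$. Since $X^H$ is a model for $\underline{E}W$, both sides are computed by $\Hom_W(C_{\ast}(X^H),V)$. Since $X^H$ and $X$ are both models for $\underline{E}N$, this complex is homotopy equivalent to
\[
\Hom_N(C_{\ast}(X),V)=\Hom_G\big(C_{\ast}(X),\Hom_N(\Z G,V)\big),
\]
which has no cohomology above degree $\Fcd(G)$.
\end{proof}

\section{Bounding the Bredon cohomological dimension}

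\begin{theorem}\label{th:upper}
Suppose that $n$ is an integer with $\Fcd(W_G(H))+l(H)\leq n$ for all $H\in\mF$. Then $\cd(G)\leq n$.
\end{theorem}

\begin{proof}
We prove the following by descending induction on $i$: if a Bredon module $M$ vanishes on the orbits of length less than $i$, then $\HF^k(G,M)=0$ for $k>n-i$. The case $i=0$ is the theorem, and for $i>n$ we have $M=0$.

Let $i\leq n$ and consider the map
\[
\eta\colon M\longrightarrow D=\prod_{H\in(\mF),\ l(H)\geq i}D_H\big(M(G/H)\big),\qquad \eta(m)(x)=x^{\ast}m.
\]
It is injective, as one sees by taking $x$ to be an isomorphism. By (O1), $D$ vanishes on orbits of length less than $i$, and for $H\in(\mF)$ of length $i$ we have
\[
D(G/H)=\Hom_{W_G(H)}\big(\Z W_G(H),M(G/H)\big)=M(G/H).
\]
So the cokernel $Q$ of $\eta$ vanishes on orbits of length less than $i+1$. For $k>n-i$, the outer terms of the exact sequence
\[
\HF^{k-1}(G,Q)\to\HF^k(G,M)\to\HF^k(G,D)
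\]
are zero, the first by induction and the last by Lemma~\ref{lem:D}.
\end{proof}

\section{The Mackey cohomological dimension}

For $H\in\mF$ and an abelian group $A$, let
\[
L_HA(S)=\Z[S^H]\otimes A
\]
be the group of finitely supported functions $S^H\to A$. A map of orbits $f\colon S'\to S$ has finite fibres, so we may set
\[
f_{\ast}(y\otimes a)=f(y)\otimes a,\qquad
f^{\ast}(x\otimes a)=\sum_{y\in (S')^H,\ f(y)=x}y\otimes a.
\]
In terms of functions, $f^{\ast}$ is composition with $f$. Taking $H$-fixed points preserves pullbacks and disjoint unions, so $L_HA$ is a Mackey functor.

\begin{lemma}\label{lem:L}
Let $H\in\mF$ and $W=W_G(H)$.
\begin{itemize}
\item[(1)] As a Bredon module, $L_HA$ is isomorphic to $D_H(\Z W\otimes A)$.
\item[(2)] If a Mackey functor $M$ vanishes on the orbits of length less than $l(H)$, then
\[
\varepsilon\colon L_H\big(M(G/H)\big)\to M,\qquad x\otimes m\mapsto x_{\ast}m,
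\]
is a morphism of Mackey functors that is surjective at $G/H$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Send a finitely supported function $u\colon S^H\to A$ to the $W$-map $x\mapsto\sum_{w\in W}w\otimes u(w^{-1}x)$. The sum is finite because the stabilizers are finite. The inverse takes the coefficient of $1\in W$, which gives a finitely supported function because $S^H$ has finitely many $W$-orbits. Both maps commute with $f^{\ast}$.

(2) Clearly $\varepsilon$ commutes with $f_{\ast}$, and $\varepsilon(\mathrm{id}\otimes m)=m$. To compute $f^{\ast}x_{\ast}m$, apply \eqref{eq:mackey} with $S''=G/H$. If $b_U\colon U\to G/H$ is not an isomorphism, then $l(U)<l(H)$ and so $M(U)=0$. The remaining orbits $U$ are the graphs of the maps $y\colon G/H\to S'$ with $f(y)=x$. Hence
\[
f^{\ast}x_{\ast}m=\sum_{f(y)=x}y_{\ast}m=\varepsilon\big(f^{\ast}(x\otimes m)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
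If $\Fcd(G)=\infty$, then all five terms are infinite. Otherwise the maximum in the statement is finite by Lemma~\ref{lem:D}, and it bounds $\cd(G)$ by Theorem~\ref{th:upper}. In particular $n=\cd_{\mM}(G)$ is finite, so $\HF^n(G,-)$ is right exact on Mackey functors. By \eqref{eq:chain}, it remains to show that $n\leq\Fcd(G)$.

Choose a Mackey functor $M$ with $\HF^n(G,M)\neq0$ that vanishes on the orbits of length less than $i$, with $i$ as large as possible. This can be done since necessarily $i\leq l(G)$. Lemma~\ref{lem:L}(2) gives an exact sequence of Mackey functors
\[
L=\bigoplus_{H\in(\mF),\ l(H)=i}L_H\big(M(G/H)\big)\longrightarrow M\longrightarrow Q\longrightarrow0
\]
in which $Q$ vanishes on the orbits of length less than $i+1$. By the choice of $i$ we have $\HF^n(G,Q)=0$, and therefore $\HF^n(G,L)\neq0$.

By (O2), the sum defining $L$ is also a product. So one of its factors has non-zero cohomology in degree $n$. By Lemma~\ref{lem:L}(1) this factor has the form $D_HV$, and Lemma~\ref{lem:D} gives $n\leq\Fcd(W_G(H))\leq\Fcd(G)$.
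\end{proof}

\section{Groups of arbitrary length}

When $l(G)=\infty$, we have neither a top degree nor a largest $i$ to start from. Instead, we contract each complex $C_{\ast}(X^H)$ in high degrees and approximate these contractions by spans, one prime at a time. For finite groups, related splitting results for complexes of projective Mackey functors are due to Bouc \cite{Bouc}.

For orbits $S$ and $T$, let $\mM(S,T)$ be the free abelian group on the isomorphism classes of spans of orbits $S\xleftarrow{a}U\xrightarrow{b}T$. Spans compose by pullback. Mackey functors are the additive contravariant functors $f\mapsto f^{\ast}$ on the category $\mM$, where a span acts as $a_{\ast}b^{\ast}$. For arbitrary $G$-sets $S$ and $T$ with finite stabilizers, and with orbits $S_i$ and $T_j$, put
\[
\mM(S,T)=\prod_i\bigoplus_j\mM(S_i,T_j),\qquad M(S)=\prod_iM(S_i).
\]
This extends $\mM$ and every Mackey functor $M$ to such $G$-sets.

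Define a second category $\mG$ on the same objects, with morphisms $f=(f^H)$ in
\[
\mG(S,T)=\prod_{H\in(\mF)}\Hom_{W_G(H)}\big(\Z[S^H],\Z[T^H]\big).
\]
By (O2), we again have $\mG(S,T)=\prod_i\bigoplus_j\mG(S_i,T_j)$. The \emph{mark functor} $\mM\to\mG$ sends a span to the family of maps $x\mapsto\sum_{u\in U^H,\,a(u)=x}b(u)$.

Let $p$ be a prime. A finite group is \emph{$p$-perfect} if it has no non-trivial quotient of $p$-power order. We write $f\equiv_p g$ if $f^H\equiv g^H \pmod p$ for all $p$-perfect $H$. This relation respects sums and composition. The following lemma restates classical facts of Burnside and Dress \cite{Dress}.

\begin{lemma}\label{lem:marks}
The mark functor is faithful, so we may regard $\mM$ as a subcategory of $\mG$. Moreover, the following hold.
\begin{itemize}
\item[(1)] For each orbit $S$ there is an integer $N_S\geq1$ such that, for all $T$, we have $N_S\,\mG(S,T)\subseteq\mM(S,T)$ and $N_S\,\mG(T,S)\subseteq\mM(T,S)$.
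\item[(2)] For each $f\in\mG(S,T)$ there is a $g\in\mM(S,T)$ with $g\equiv_p f$.
\item[(3)] If $g\in\mM(S,T)$ and $g\equiv_p0$, then $g\in p\,\mG(S,T)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $S$ and $T$ are orbits. Taking matrix entries identifies $\mG(S,T)$ with the $G$-invariant integer functions of pairs $(H,z)$, where $H\in\mF$ and $z\in(S\times T)^H$, that are supported on finitely many $G$-orbits. Pick a point $z$ in each orbit of $S\times T$, and replace spans by their fibres over these points. Then $\mM(S,T)\to\mG(S,T)$ becomes the direct sum, over the stabilizers $K=G_z$, of the maps
\[
A(K)\to C(K),\qquad Y\mapsto\big(H\mapsto|Y^H|\big).
\]
Here $A(K)$ is the Burnside ring, and $C(K)$ is the group of integer functions on the conjugacy classes of subgroups of $K$.

The square matrix $\big(|(K/P)^H|\big)_{P,H}$ is triangular with non-zero diagonal, so $A(K)$ embeds in $C(K)$ with finite index. This proves faithfulness. It also proves (1): take for $N_S$ the product of these indices over all subgroups $K$ of a point stabilizer of $S$.

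For (2), let $H\leq K$ be $p$-perfect and let $P/H$ be a Sylow $p$-subgroup of $N_K(H)/H$. Every $p$-perfect subgroup of $P$ lies in $H$. Hence a $p$-perfect subgroup with a fixed point in $K/P$ is subconjugate to $H$, and $|(K/P)^H|=[N_K(H):P]$ is prime to $p$. By triangularity, combinations of these $K$-sets take any prescribed values modulo $p$ on the classes of $p$-perfect subgroups.

For (3), let $H\leq K$ and let $H_0$ be the smallest normal subgroup of $p$-power index in $H$. Then $H_0$ is $p$-perfect, and $|Y^H|\equiv|Y^{H_0}|\pmod p$ because $H/H_0$ is a $p$-group.
\end{proof}

We regard the boundary operator $d$ as an element of $\mM(X_k,X_{k-1})$. Then $d^H$ is the boundary operator of $C_{\ast}(X^H)$.

\begin{lemma}\label{lem:s}
If $\Fcd(G)=n<\infty$, then there are morphisms $s\in\mG(X_k,X_{k+1})$, for $k\geq n$, such that $ds+sd=1$ on $X_k$ for all $k>n$.
\end{lemma}

\begin{proof}
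Fix $H\in(\mF)$, and put $C_k=C_k(X^H)$ and $B_k=dC_{k+1}$. The map $d\colon C_{k+1}\to B_k$ is a cocycle of $\Hom_{W_G(H)}(C_{\ast},B_k)$. For $k\geq n$ it is a coboundary by Lemma~\ref{lem:D}, which means that there is an equivariant retraction $r_k\colon C_k\to B_k$. As $X^H$ is acyclic, $d$ maps $\ker r_{k+1}$ isomorphically onto $B_k$. Let $s^H$ be $r_k$ followed by the inverse of this isomorphism. On $C_k$ with $k>n$, we then have $ds^H=r_k$ and $s^Hd=1-r_k$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By \eqref{eq:chain}, we may assume that $\Fcd(G)=n<\infty$, and we must show that $\HF^k(G,M)=0$ for all $k>n$ and all Mackey functors $M$. Let $s$ be as in Lemma~\ref{lem:s}.

\medskip
\noindent\textbf{A. Suppose that $M(S)$ has finite exponent for each orbit $S$.}
Then $M$ is the product of its primary parts, so we may assume that all these exponents are powers of one prime $p$. By Lemma~\ref{lem:marks}(2) there are morphisms $\sigma\equiv_p s$ in $\mM$. Put
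\[
e=1-d\sigma-\sigma d\in\mM(X_k,X_k).
\]
Then $e\equiv_p0$, so $e\in p\,\mG(X_k,X_k)$ by Lemma~\ref{lem:marks}(3). For each orbit $S$ of $X_k$, Lemma~\ref{lem:marks}(1) now gives $N_S\,e^r|_S\in p^r\mM(S,X_k)$. The group $\mM(S,X_k)$ is free abelian, so for large $r$ its element $e^r|_S$ is divisible by the exponent of $M(S)$.

Let $c\in M(X_k)$ be a cocycle. We have just shown that $c'=\sum_{r\geq0}(e^r)^{\ast}c$ is a finite sum on each orbit. Morphisms of $\mM$ commute with such sums, since each component of $f^{\ast}c'$ depends on only finitely many components of $c'$. Also $e^{\ast}$ preserves cocycles, since $e^{\ast}c=c-d^{\ast}\sigma^{\ast}c$. Hence $c'$ is a cocycle, and $c=(1-e)^{\ast}c'=d^{\ast}\sigma^{\ast}c'$ is a coboundary.

\medskip
\noindent\textbf{B. Suppose that $M(S)$ is torsion-free for each orbit $S$.}
By Lemma~\ref{lem:marks}(1), the action of $\mM$ on the groups $M(S)\otimes\mathbb{Q}$ extends to $\mG$. For an orbit $S$, put
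\[
M'(S)=\{m\in M(S)\mid f^{\ast}m\in M(T)\text{ for all orbits $T$ and all }f\in\mG(T,S)\}.
\]
This is a Mackey subfunctor of $M$ on which $\mG$ acts. So every cocycle $c\in M'(X_k)$ equals $d^{\ast}s^{\ast}c$, and $\HF^k(G,M')=0$. Moreover $N_SM(S)\subseteq M'(S)$ by Lemma~\ref{lem:marks}(1), so $\HF^k(G,M/M')=0$ by case A. Therefore $\HF^k(G,M)=0$.

\medskip
\noindent\textbf{C. The general case.}
Write $M=F/R$, where $F$ is a direct sum of functors $\mM(-,T)$ with $T$ an orbit. Case B applies to both $F$ and $R$, so the outer terms of the exact sequence
\[
\HF^k(G,F)\to\HF^k(G,M)\to\HF^{k+1}(G,R)
\]
vanish.
\end{proof}

\end{document}
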